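# Hochschild and cyclic homology of complete symbols on an arbitrary Lie groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benameur and Nistor computed the Hochschild homology of Laurent complete symbols on groupoids whose Lie algebroid is rationally isomorphic to the tangent bundle. They conjectured that, for every groupoid, the spectral sequence of the order filtration degenerates at $E^2$ and converges. We prove this conjecture in a stronger, chain-level form. For every differentiable groupoid over a manifold with corners, we identify the Hochschild and cyclic complexes of complete symbols with complexes of differential forms, up to quasi-isomorphism. The result covers smooth, order-zero, Laurent and relative symbols. It gives the Hochschild homology of longitudinal symbols on every compact foliated manifold, and it classifies the residue traces on every groupoid with compact base.

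## 1. Introduction

### 1.1. Setting

Let $\mathcal G$ be a differentiable groupoid in the sense of [NWX] over a $\sigma$-compact manifold with corners $M$. Let $A$ be its Lie algebroid, assumed to have positive rank. Its anchor is tangent to the faces of $M$. Put $X=A^*\setminus0$ and $Y=X/\mathbb R_+$. The *weight* of a function or form on $X$ is its degree of homogeneity.

A section $v$ of $A$ defines a linear function $\ell_v$ on $A^*$, and acts on $f\in C^\infty(M)$ through the anchor. The Poisson structure $\pi$ of $A^*$ is given by
$$\{\ell_v,\ell_w\}=\ell_{[v,w]},\qquad \{\ell_v,f\}=v(f),\qquad\{f,g\}=0 .$$
The Koszul–Brylinski differential $\delta=\iota_\pi d-d\iota_\pi$ satisfies $\delta(a_0\,da_1)=\{a_0,a_1\}$. It lowers both degree and weight by one.

Fix a closed, possibly empty, union of faces $Z\subset M$. Fix also $\rho\in C^\infty(M)$ which is locally a positive multiple of the product of the boundary coordinates. Hyperfaces need not be embedded. Throughout, $\mathcal B$ is one of the three algebras of [BN1]:

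* $\mathcal A(M,Z)\subset\Psi^\infty(\mathcal G)/\Psi^{-\infty}(\mathcal G)$. Its elements are formal sums $\sum_{k\le n}a_k$, where $a_k\in C^\infty(X)$ has weight $k$ and is flat (vanishes to infinite order) over $Z$. All the $a_k$ are supported over one compact subset of $M$.
* $\mathcal A_0(M,Z)$, the subalgebra of symbols of order at most $0$.
* $\mathcal A_{\mathcal L}(M,Z)=\bigcup_l\rho^{-l}\mathcal A(M,Z)$, the Laurent symbols.

We omit $Z$ when it is empty.

We use the Hochschild complex $(C_*(\mathcal B),b)$ of [BN1], an inductive limit of completed tensor products. Concretely, a $q$-chain of $\mathcal A(M,Z)$ is a formal sum $\sum_{\mathbf k\in\mathbb Z^{q+1}}c_{\mathbf k}$ with the following properties:

* $c_{\mathbf k}\in C^\infty(X^{q+1})$ has weight $k_i$ in the $i$-th variable, and is flat wherever one variable lies over $Z$;
* the $k_i$ that occur are bounded above, and the supports lie over one compact set.

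For $\mathcal A_0$ all $k_i$ are at most $0$. For $\mathcal A_{\mathcal L}$ we allow a common factor $(\rho_0\cdots\rho_q)^{-l}$, where $\rho_i$ is $\rho$ in the $i$-th variable. The filtration $F_p$ is given by $\sum k_i\le p$.

Cyclic homology is defined by adjoining a unit. Thus Connes' operator $B$ acts on $C_q^+=C_q\oplus(1\otimes C_{q-1})$, with $C_0^+=C_0$.

Define $\Omega^q(\mathcal B)$ in the same way. It consists of formal sums $\sum_{k\le n}\alpha_k$ of $q$-forms of weight $k$ on $X$, flat over $Z$ and supported over one compact set. For $\mathcal A_0$ we require that $n=0$ and that $\alpha_0$ is pulled back from $Y$. For $\mathcal A_{\mathcal L}$ we allow a common factor $\rho^{-l}$. The *homogeneous Poisson homology* $H^\delta_q(\mathcal B)_k$ is the homology of the sequence of weight components
$$\Omega^{q+1}(\mathcal B)_{k+1}\xrightarrow{\ \delta\ }\Omega^q(\mathcal B)_k\xrightarrow{\ \delta\ }\Omega^{q-1}(\mathcal B)_{k-1}.$$

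### 1.2. Previous results

For a closed manifold, the Hochschild homology of complete symbols was computed by Wodzicki [W1] and Brylinski–Getzler [BG]. Particular boundary and adiabatic calculi were treated in [MN, LM, Mo]. The strongest results for groupoids that I know are the following.

* [BN1] computes periodic cyclic homology for all groupoids and identifies the $E^2$-term of the Hochschild spectral sequence with $H^\delta$. It computes $HH_*(\mathcal A_{\mathcal L})$ when $A$ is rationally isomorphic to $TM$. It conjectures degeneration at $E^2$ and convergence in general.
* [BN2] extends the computation to families of such groupoids. It poses the problem of describing $HH_*$ uniformly for all groupoids.
* [BN3] gives a formula for foliations, *assuming* degeneration at $E^2$. Its unconditional computations concern the extreme degrees and Diophantine linear foliations of tori.

There are analogous results for other algebras: enveloping algebras [Ka, KP] and formal deformation quantizations [Sh, D2, Wi]. I know of no earlier proof of the conjecture, even for general foliations.

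### 1.3. The new result

Let $u$ be a variable of degree $-2$, and let
$$\chi(a_0\otimes\dots\otimes a_q)=\tfrac1{q!}\,a_0\,da_1\cdots da_q .$$

**Theorem 1.** *For every $\mathcal G$, $Z$ and $\mathcal B$ as above, there are filtration-preserving maps $J_s:C_q^+(\mathcal B)\to\Omega^{q+2s}(\mathcal B)$, $s\ge0$, such that $J=\sum u^sJ_s$ satisfies*
$$J\circ(b+uB)=(-i\delta+ud)\circ J. \tag{1}$$
*The map $J_0$ has leading term $\chi$. It is a quasi-isomorphism on $C_*(\mathcal B)$ and on the associated graded complex. Consequently:*

**(a)** *$HH_q(\mathcal B)\cong H_q(\Omega(\mathcal B),\delta)$.*

**(b)** *The spectral sequence of the order filtration degenerates at $E^2$ and converges, in the sense that*
$$F_kHH_q(\mathcal B)/F_{k-1}HH_q(\mathcal B)\cong E^2_{k,q-k}=H_q^\delta(\mathcal B)_k .$$

**(c)** *If $M$ is compact and $\mathcal B$ is $\mathcal A(M,Z)$ or $\mathcal A_0(M,Z)$, this filtration is complete and separated, and*
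$$HH_q(\mathcal B)\cong\prod_{k\le0}H^\delta_q(\mathcal B)_k\ \oplus\ \bigoplus_{k>0}H^\delta_q(\mathcal B)_k .$$

**(d)** *In all degrees, $HC_*(\mathcal B)$, $HC^-_*(\mathcal B)$ and $HP_*(\mathcal B)$ are the homologies of $-i\delta+ud$ on $\Omega(\mathcal B)$ tensored with $\mathbb C[u^{\pm1}]/u\mathbb C[u]$, $\mathbb C[u]$ and $\mathbb C[u^{\pm1}]$, respectively.*

Both main theorems of [BN1] follow (§5). Completeness in (c) can fail for noncompact $M$: take $M$ infinite discrete and $\mathcal G=M\times\mathbb R$.

The proof uses the formality theorems of Kontsevich, Shoikhet and Willwacher. Two further things are needed.

First, degeneration does not follow from having a homogeneous star product. For the Moyal product on homogeneous symbols on $\mathbb R^2\setminus0$, commutators lower the order by two. There $d^1=0$, but $d^2[\xi_1\otimes\xi_2]\neq0$. In general, homogeneous star products on $A^*$ are classified by $H^2(A)$ [DES]. In §§2–3 a parity argument shows that the groupoid calculus is the quantization of $\pi$ itself, with no such correction.

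Second, $C_*(\mathcal B)$ is not complete for its filtration. Solving an equation order by order must not produce unbounded orders in the individual variables, unbounded poles, or unbounded supports. In §4 we exhaust the complex by complete subcomplexes that already have the correct homology.

## 2. A covariant formality map with parity

Let $(P,\pi)$ be a Poisson manifold, possibly with corners. Let $\nabla$ be a torsion-free connection on $P$, with Christoffel symbols $\Gamma^k_{ij}$ and curvature $R_\nabla$. Call a polydifferential operator in functions $a_0,\dots,a_q$ *universal* if, in every chart, it is given by the same finite linear combination of complete index contractions of factors
$$\partial^\alpha\Gamma^k_{ij},\qquad\partial^\alpha\pi^{ij},\qquad\partial^\alpha a_i,\qquad dz^i .$$

**Proposition 2.** *There are a unital star product $\star=\sum\hbar^j\mu_j$ on $P$ and a map $\Phi=\sum\hbar^ju^s\Phi_{j,s}$ from normalized Hochschild chains to forms, with $\Phi_{j,s}$ of degree $2s$, such that:*

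1. *$\Phi(b_\star+uB)=(\hbar\delta+ud)\Phi$ and $\Phi_{0,0}=\chi$;*
2. *$\mu_j$ and $\Phi_{j,s}$ are universal and of degree $j$ in $\pi$;*
3. *$\mu_1=\frac12\{\,,\}$ and $\mu_j(a,a')=(-1)^j\mu_j(a',a)$;*
4. *$\Phi_{0,s}(a_0\otimes\dots\otimes a_q)$ is a polynomial in the $a_i$, the $da_i$ and the forms $\operatorname{tr}R_\nabla^m$.*

The construction follows Dolgushev's globalization. We give it in order to verify properties 2–4.

### Quoted results

On a formal disk with coordinates $y$, let $\mathcal T,\mathcal D,\mathcal C,\mathcal E$ denote the polyvector fields, the normalized polydifferential cochains, the normalized chains and the forms. Write $\partial$ for the differential of $\mathcal D$. Write $L$ for the action of $\mathcal D$ on $\mathcal C$ and for the action of $\mathcal T$ on $\mathcal E$.

**Local formality** ([Ko], [Sh], [Wi, Theorem 3]; see also [D1, Theorem 1] and [D2, §3]). There is an $L_\infty$-morphism $\mathcal U:\mathcal T\to\mathcal D$. There is also a morphism of $L_\infty$-modules over $\mathcal T$,
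$$\mathcal S:(\mathcal C[u],b+uB)\to(\mathcal E[u],ud_y).$$
Their components are sums of index contractions indexed by graphs. The component $\mathcal U_1$ is the Hochschild–Kostant–Rosenberg map, and $\mathcal S_0=\chi$. For $n\geq2$, $\mathcal U_n$ vanishes if all its arguments are vector fields. The components $\mathcal U_n$ ($n\ge2$) and $\mathcal S_n$ ($n\ge1$) vanish if one argument is a linear vector field.

One may use normalized cochains and chains because an unmarked boundary vertex with no incoming edge makes the weight of a graph zero. We choose conventions so that $\mathcal U_1(\pi)=\frac12\{\,,\}$ and $L_\pi=\delta$.

**Fedosov resolutions** ([D1, §3], [D2, §4]). Form the bundles over $P$ with fibres $\mathcal T,\mathcal D,\mathcal C,\mathcal E$ associated with $TP$. The connection $\nabla$ determines a flat connection $D$ on them. In a chart, $D=d+L_\omega$, where $\omega$ is a one-form with values in formal vector fields. Under a change of chart, $\omega$ transforms tensorially up to a term with values in linear vector fields.

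A Taylor expansion map $\tau$ identifies functions, polyvector fields, polydifferential operators and forms on $P$ with flat sections, compatibly with their operations. It sends chains to flat sections as well. On forms with values in $\mathcal D$ or $\mathcal E$, there is an operator $h$ lowering the form degree on $P$ by one, such that
$$Dh+hD=1-\tau\sigma,\qquad\sigma\tau=1 .$$
Here $\sigma$ kills positive form degrees and is given by evaluation at $y=0$ in degree zero. The Taylor coefficients of $\omega,\tau,h$ are obtained by recursion from $\Gamma$, coordinate derivatives and the Koszul homotopy in $(y,dz)$.

### Proof of Proposition 2

Universal formulas extend smoothly to the boundary, so we work in the interior of $P$.

*Step 1: parity.* For a cochain $\varphi$ with $m$ arguments, put
$$(\theta\varphi)(a_1,\dots,a_m)=(-1)^{(m-1)(m-2)/2}\varphi(a_m,\dots,a_1).$$
This is an automorphism of the differential graded Lie algebra $\mathcal D$, and it commutes with $D$ and $h$. If the cochain $\mathcal U_n(\gamma_1,\dots,\gamma_n)$ has $m$ arguments, then
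$$\theta\,\mathcal U_n(\gamma_1,\dots,\gamma_n)=(-1)^{n+m}\,\mathcal U_n(\gamma_1,\dots,\gamma_n). \tag{2}$$

This is the usual reflection symmetry of Kontsevich's weights. Apply $z\mapsto-\bar z$ to configurations of $n$ interior and $m$ boundary points of the upper half-plane, and reverse the labels of the boundary points. Each of the $2n+m-2$ angle forms changes sign. The orientation changes by $(-1)^{n+m+m(m-1)/2+1}$, where the last $1$ comes from the translations being divided out. So reversing the arguments multiplies $\mathcal U_n$ by $(-1)^{n+1+m(m-1)/2}$. This gives (2).

*Step 2: twisting.* In a chart, $\gamma=\omega+\hbar\,\tau\pi$ is a Maurer–Cartan element. Put
$$\Lambda=\sum_{n\ge1}\frac{\mathcal U_n(\gamma,\dots,\gamma)}{n!}-\omega,\qquad 
\mathcal S^\gamma=\sum_{n\ge0}\frac{\mathcal S_n(\gamma,\dots,\gamma;\,\cdot\,)}{n!}.$$
By the vanishing properties, both are globally defined and $\Lambda=O(\hbar)$. The element $\Lambda$ is Maurer–Cartan for $D+\partial$, and
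$$\mathcal S^\gamma(D+b+L_\Lambda+uB)=(D+t)\,\mathcal S^\gamma,\qquad t=\hbar L_{\tau\pi}+ud_y .$$
A term of $\Lambda$ with $e$ copies of $\omega$ and $j$ copies of $\tau\pi$ has $n=e+j$ and $m=2-e$. By (2), the coefficient $\Lambda_j$ of $\hbar^j$ satisfies $\theta\Lambda_j=(-1)^j\Lambda_j$.

*Step 3: gauge fixing.* Write $\Lambda_j=\Lambda_j^0+\Lambda_j^1+\Lambda_j^2$ according to form degree. Suppose that all earlier coefficients have form degree zero. Since $\partial$ vanishes on cochains with no arguments, the Maurer–Cartan equation gives $D\Lambda_j^1=D\Lambda_j^2=0$.

Let $g_j=h(\Lambda_j^1+\Lambda_j^2)$. The gauge transformation $\exp(\hbar^jg_j)$ replaces $\Lambda_j$ by $\Lambda_j-(D+\partial)g_j$, which has form degree zero. It preserves the parity property, because $\theta g_j=(-1)^jg_j$.

The product $g$ of these transformations converges $\hbar$-adically. It turns $\Lambda$ into a flat Maurer–Cartan element of form degree zero. This element is $\tau(\sum_{j\ge1}\hbar^j\mu_j)$ for a unital star product $\star$ with $\mu_j(a,a')=(-1)^j\mu_j(a',a)$. The difference $\mu_1-\frac12\{\,,\}$ is a Hochschild coboundary, hence symmetric. It is also antisymmetric, so it vanishes. This proves property 3.

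*Step 4: projection.* Put $t_0=\hbar\delta+ud$. We have $t^2=0$, $Dt=-tD$, $t\tau=\tau t_0$ and $h\tau=0$. Therefore
$$(D+t)(1+th)=(1+th)(D+\tau t_0\sigma).$$
The operator $th$ lowers the form degree on $P$, so it is nilpotent. Hence $\sigma(1+th)^{-1}$ intertwines $D+t$ with $t_0$. The action of $g$ on chains commutes with $B$, so
$$\Phi=\sigma(1+th)^{-1}\,\mathcal S^\gamma\,g^{-1}\tau$$
satisfies the identity in property 1. Modulo $\hbar$ and $u$ it equals $\sigma\mathcal S_0\tau=\chi$.

Every operation used is built from index contractions and coordinate derivatives. Each coefficient of the result involves finitely many Taylor coefficients in $y$. The construction depends on $\pi$ through $\hbar\pi$ and commutes with rescaling $\hbar$. This proves property 2.

*Step 5: property 4.* Choose coordinates in which $\Gamma$ vanishes at the given point, and consider a nonzero contraction in $\Phi_{0,s}$. Each factor $\partial^\alpha\Gamma^k_{ij}$ has at least three lower indices. By symmetry in $\alpha$ and in $(i,j)$, at most two of them are contracted with the anticommuting $dz$'s.

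Each such factor thus uses at least one upper index of a $\Gamma$-factor. There are exactly as many of these upper indices as there are $\Gamma$-factors. So every factor is $\partial_a\Gamma^k_{bj}\,dz^adz^b=(R_\nabla)^k_j$, and these factors combine into traces. All derivatives of the $a_i$ are then contracted with $dz$'s, so each $a_i$ is differentiated at most once. ∎

## 3. Comparison with the pseudodifferential calculus

From now on $P=A^*$ and $\hbar=-i$.

### 3.1. Homogeneity and tangency

Glue the flat connections of vector bundle charts of $A^*$ with a partition of unity on $M$. The resulting connection $\nabla$ is torsion-free and dilation invariant, and every local hyperface is totally geodesic. Apply Proposition 2 to this connection.

A *$b$-differential operator* is an operator generated by smooth functions and vector fields tangent to the faces. Let $\Omega_b$ be the algebra generated by the smooth forms and the forms $dx/x$, where $x$ runs over the boundary coordinates. Then $\rho\,\Omega_b$ consists exactly of the smooth forms whose pullback to every local hyperface is zero.

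Call a polydifferential operator *tangential* if it is locally a finite sum of terms $(P_0a_0)\cdots(P_qa_q)\beta$, with each $P_i$ a $b$-differential operator and $\beta\in\Omega_b$. Conjugation by a power of $\rho$ preserves $b$-differential operators.

**Lemma 3.** *The operators $\mu_j$ and $\Phi_{j,s}$ have smooth coefficients on $A^*$, lower total weight by $j$, and are tangential.*

*Proof.* The first two assertions follow from universality, since $\nabla$ is dilation invariant and $\pi$ has weight $-1$.

Fix a boundary coordinate $x$. Define the *charge* of a component to be its number of upper $x$-indices minus its number of lower $x$-indices, counting derivatives as lower indices. Every component of $\pi$ or $\Gamma$ of charge $e$ lies in $x^eC^\infty$. For $e\le0$ this is trivial. For $e=1$ it says that $\pi$ is tangent to $\{x=0\}$ and that this hyperface is totally geodesic. No larger charge occurs.

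This property is preserved by differentiation and multiplication. Consider a term $f\,\prod\partial^{\alpha_i}a_i\;dz^I$ of a complete contraction. The charge of $f$ is the number of $x$-derivatives on the $a_i$, minus the number of factors $dx$ in $dz^I$. So the term can be written, with a smooth coefficient, using the operators $x^k\partial_x^k$ and the form $dx/x$. This applies to all boundary coordinates simultaneously. ∎

### 3.2. The product of symbols

We recall the form of the product $\#$ of complete symbols. Choose a diffeomorphism $e$ from a neighbourhood of the zero section of $A$ onto a neighbourhood of the units. Require that it map each $A_x$ into the source fibre $\mathcal G_x$, with derivative the identity at $0$.

For an invariant family of operators $(P_x)$, let $a(x,\xi)$ be the usual left complete symbol of $P_x$ in the chart $e|_{A_x}$, evaluated at the origin. This is the Fourier transform of the reduced kernel. It gives the description of symbols in §1.1; see [NWX].

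Right translation by $e(x,v)$ carries $P_{x'}$ to $P_x$, where $x'$ is the range of $e(x,v)$. So the symbol of $P_x$ at $v$ is obtained from $a(x',\cdot)$ by the change of variables formula [Hö, Theorem 18.1.17]. The terms of that formula are derivatives $\partial_\xi^\alpha a$ multiplied by polynomials of degree at most $|\alpha|/2$. Inserting this in the ordinary composition formula at $v=0$ gives
$$a\#a'=aa'+\sum_{j\ge1}\nu_j(a,a').$$
Here $\nu_j$ is a bidifferential operator on $A^*$ with fibrewise polynomial coefficients, lowering weight by $j$. Moreover,
$$f\#a=fa\qquad\text{for }f\in C^\infty(M). \tag{3}$$

Let $\mathrm{Pol}$ be the space of fibrewise polynomial functions on $A^*$. By [NWX], the algebra $(\mathrm{Pol},\#)$ of invariant differential operators is the enveloping algebra $U(A)$, and its associated graded algebra is $\mathrm{Pol}$. A section $v$ has symbol $\hbar^{-1}\ell_v$.

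The next proposition is in the spirit of [Ko, §8.3] and [NW, DES].

**Proposition 4.** *There is a series $T=1+\sum_{j\ge1}T_j$ of $b$-differential operators on $A^*$, with $T_j$ lowering weight by $j$, such that $T1=1$ and $T(a\#a')=Ta\star Ta'$.*

*Proof.* A smooth homogeneous function on $A^*$ is polynomial, and is zero if its weight is negative. So $\star$ is a finite sum on $\mathrm{Pol}$. Property 3 of Proposition 2 gives, for $f,g\in C^\infty(M)$,
$$f\star g=fg,\qquad f\star\ell_v=f\ell_v-\tfrac\hbar2v(f),$$
$$[\ell_v,f]_\star=\hbar\, v(f),\qquad[\ell_v,\ell_w]_\star=\hbar\,\ell_{[v,w]}.$$
The last identity is where parity matters: $\mu_2$ is symmetric, and $\mu_j(\ell_v,\ell_w)=0$ for $j\geq3$.

Choose a positive density on $M$. Let $\operatorname{div}v$ be the divergence of the image of $v$ under the anchor, and set
$$\hat v=\hbar^{-1}\ell_v-\tfrac12\operatorname{div}v .$$
We have $\operatorname{div}(fv)=f\operatorname{div}v+v(f)$ and $\operatorname{div}[v,w]=v(\operatorname{div}w)-w(\operatorname{div}v)$. Hence
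$$f\star\hat v=\widehat{fv},\qquad[\hat v,f]_\star=v(f),\qquad[\hat v,\hat w]_\star=\widehat{[v,w]}.$$
These are the defining relations of $U(A)$. We obtain a homomorphism $T:(\mathrm{Pol},\#)\to(\mathrm{Pol},\star)$ that fixes $C^\infty(M)$ and induces the identity on the associated graded algebra. Decompose it by weight as $T=1+\sum T_j$.

We show by induction that $T_j$ is a differential operator. The homomorphism identity expresses
$$T_j(aa')-aT_j(a')-T_j(a)a'$$
through the $\mu_i$, the $\nu_i$ and $T_1,\dots,T_{j-1}$. So this expression is bidifferential, of order at most $s$, say. If $I\subset\mathrm{Pol}$ is the ideal of a point $z\in A^*$, it follows that $T_j(I^{s+2})\subset I$.

By Taylor's formula, $(T_ja)(z)$ therefore depends only on the $(s+1)$-jet of $a$ at $z$. Testing on cut-off coordinate monomials shows that the coefficients are smooth. Thus $T_j$ is a differential operator. Elements of $\mathrm{Pol}$ realize all finite jets, so the homomorphism identity holds, weight by weight, for arbitrary smooth functions.

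Finally, let $x$ be a boundary coordinate. By (3), $T(x^la)=x^l\star Ta$. By Lemma 3, each $T_j$ therefore preserves $x^lC^\infty$ for all $l\ge0$. Write $T_j=\sum t_\alpha\partial^\alpha$ and apply it to coordinate monomials. Induction on $\alpha$ shows that $x^{\alpha_x}$ divides $t_\alpha$. So $T_j$ is $b$-differential. ∎

Since $a\#a'=T^{-1}(Ta\star Ta')$, the operators $\nu_j$ are tangential too.

### 3.3. Definition of $J$

On $q$-chains, set
$$J=\Phi\circ T^{\otimes(q+1)},\qquad\hbar=-i .$$
A polydifferential operator acts on a function on $X^{q+1}$ by differentiating and then restricting to the diagonal. A chain has finitely many components of each total weight. So each weight component of $J(c)$ is a finite sum.

In each weight, identity (1) involves only a finite jet along the diagonal. It therefore follows from the case of elementary tensors, which is given by Propositions 2 and 4.

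The map $J$ preserves supports and flatness. By tangency, it sends Laurent chains to series with bounded pole order.

For $\mathcal A_0$ we must check that the weight-zero part of $J_s(c)$ is pulled back from $Y$. This part is $\Phi_{0,s}(c_{0,\dots,0})$. The forms $\operatorname{tr}R_\nabla^m$ are smooth and dilation invariant on $A^*$, so they are pulled back from $M$. Property 4 of Proposition 2 now gives the claim.

Thus $J_s$ takes values in $\Omega(\mathcal B)$ in every case, and $J_0$ has leading term $\chi$.

## 4. The map $J_0$ is a quasi-isomorphism

In this section, a tensor product of symbol algebras denotes the space of formal sums described in §1.1. In each variable we impose the conditions of the corresponding factor. Write $C_q(\mathcal B_1,N)=N\otimes\mathcal B_1^{\otimes q}$.

### 4.1. Moving flatness and poles into the first variable

We use two kinds of triples $(\mathcal B_1\subset\mathcal B_2,\,N)$:

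* **(I)** $\mathcal B_1=N=\mathcal B$, and $\mathcal B_2$ is the same algebra with $Z=\emptyset$;
* **(II)** $\mathcal B_1=\mathcal A(M)$, $\mathcal B_2=\mathcal A_{\mathcal L}(M)$, and $N=\mathcal A_{\mathcal L}(M,Z)$.

The next two lemmas adapt Tougeron's division lemma [To] and Wodzicki's excision argument [W2].

**Lemma 5.** *In both cases the complex $(\mathcal B_1^{\otimes t}\otimes N\otimes W,\ b')_{t\ge0}$ is acyclic. Here $W$ stands for any further tensor factors, on which $b'$ does not act.*

*Proof.* Let $c$ be a cycle supported over a compact set $K\subset M$. We first write $c=fc'$, where $f\in C_c^\infty(M)\cap\mathcal B_1$ acts in the first variable. In case (II), or if $Z=\emptyset$, take $f=1$ near $K$ and $c'=c$.

Otherwise, remove the common denominator from $c$. Its components and their derivatives form a countable family of functions $g$, flat where the first variable lies over $Z$. Let $\operatorname{dist}$ be the distance of that variable's base point to $Z$. By a diagonal argument, there are positive integers $m_\nu\to\infty$ such that, for each $g$,
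$$\sup_{\operatorname{dist}\le2^{1-\nu}}|g|=O\big(2^{-\nu m_\nu^2}\big).$$

Choose smooth functions $0\le\varphi_\nu\le1$ that equal $1$ where $\operatorname{dist}\ge2^{-\nu}$ and vanish where $\operatorname{dist}\le2^{-\nu-1}$. We can take their derivatives of order $a$ to be $O(2^{\nu a})$ on compact sets. Let $f$ be $\sum2^{-\nu m_\nu}\varphi_\nu$, multiplied by a cutoff equal to $1$ near $K$.

Then $f$ is smooth and flat on $Z$. Near $K$ we have $f\ge2^{-\nu m_\nu}$ wherever $\operatorname{dist}\ge2^{-\nu}$. So each $g/f^s$ decays faster than every power of the distance. Hence $c'=c/f$, extended by zero over $Z$, is a chain of the same type as $c$.

By (3), $f\,b'c'=b'c=0$, and so $b'c'=0$. Therefore $b'(f\otimes c')=c$. ∎

In particular $C^+_*(\mathcal B)/C_*(\mathcal B)$ is acyclic.

**Lemma 6.** *In both cases $C_*(\mathcal B_1,N)\to C_*(\mathcal B_2,N)$ is a quasi-isomorphism. The same holds for the associated graded complexes.*

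*Proof.* Let $G_j\subset C_*(\mathcal B_2,N)$ be the subcomplex in which the factors in positions greater than $j$ lie in $\mathcal B_1$. These subcomplexes are exhaustive, and $G_0=C_*(\mathcal B_1,N)$. For $j\ge1$, put $W=\mathcal B_2^{\otimes(j-1)}$ and
$$\operatorname{Bar}(E)=(E\otimes\mathcal B_1^{\otimes t}\otimes N\otimes W,\ b')_{t\ge0}.$$
The faces $d_0,\dots,d_{j-1}$ vanish on $G_j/G_{j-1}$. Cyclic reordering therefore identifies this quotient with $\operatorname{Bar}(\mathcal B_2)/\operatorname{Bar}(\mathcal B_1)$, up to shift and sign.

In case (I), $\mathcal B_1$ is an ideal, so the first face vanishes on the quotient. After omitting that face, both complexes are acyclic by Lemma 5.

In case (II), augment both complexes by the multiplication map to $N\otimes W$. This does not change the quotient. The augmented complex $\operatorname{Bar}(\mathcal B_1)$ is acyclic by Lemma 5. Multiplication by $\rho^{-l}$ in the first variable identifies it with the augmented complex $\operatorname{Bar}(\rho^{-l}\mathcal B_1)$, because $\rho$ acts invertibly on $N$. Taking the union over $l$ shows that the augmented complex $\operatorname{Bar}(\mathcal B_2)$ is acyclic.

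So $G_j/G_{j-1}$ is acyclic for all $j\ge1$. The proofs of both lemmas apply unchanged to the associated graded complexes. ∎

The formula for $J_0$ defines a chain map to $\Omega(\mathcal B)$ on all these complexes, compatibly with the inclusions. It therefore suffices to treat $C_*(\mathcal A(M),\mathcal B)$, or $C_*(\mathcal A_0(M),\mathcal B)$ in the order-zero case.

### 4.2. A bound on orders that is preserved by $b$

For $n\ge0$ and $p\le n$, let $R(n,p)_q$ be the set of $\mathbf k\in\mathbb Z^{q+1}$ such that $\sum k_i=p$ and

> every sum over a set of cyclically consecutive indices is at most $n$.

The Hochschild faces add neighbouring entries, and the degeneracies insert zeros. These operations make $R(n,p)$ a simplicial set. Dropping the bound gives a simplicial set $R(\infty,p)$. Its chain complex is the weight-$p$ part of the Hochschild complex of $\mathbb C[r^{\pm1}]$.

**Lemma 7.** *$R(0,0)$ is a point. In all other cases $R(n,p)\to R(\infty,p)$ is a homology isomorphism.*

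*Proof.* The first assertion is clear. Let $\widetilde R$ be the simplicial set of integer sequences $(g_0,\dots,g_q)$ such that
$$g_j-g_i\in I:=[p-n,\,n]\qquad\text{for all }i\le j .$$
Put $k_j=g_j-g_{j-1}$ for $j\ge1$, and $k_0=p-(g_q-g_0)$. This identifies $R(n,p)$ with the quotient of $\widetilde R$ by the free translation action of $\mathbb Z$. The same holds for $n=\infty$, with $I=\mathbb Z$. It therefore suffices to show that $\widetilde R$ is contractible.

The interval $I$ contains $0$ and at least one of $\pm1$. Replacing $g$ by $-g$ if necessary, assume $1\in I$. Consider the subcomplex with vertices in $[a,c]$, where $a<c$, and let $\phi(g)=\min(g,c-1)$. For any of its simplices, all the sequences
$$(\phi g_0,\dots,\phi g_i,g_i,\dots,g_q)$$
belong to the same subcomplex. Indeed, for $l\le j$, the difference $\phi g_j-\phi g_l$ lies between $0$ and $g_j-g_l$. The difference $g_j-\phi g_l$ either equals $g_j-g_l$ or lies between it and $1$.

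These sequences give a simplicial homotopy between the identity and $\phi$. Iterating contracts the subcomplex to the vertex $a$. Such subcomplexes exhaust $\widetilde R$, so $\widetilde R$ is contractible. ∎

### 4.3. Complete subcomplexes

Let $V\subset M$ be open and relatively compact. Let $Q(n,V)\subset C_*(\mathcal A(M),\mathcal A(M,Z))$ consist of all series $\sum c_{\mathbf k}$ such that

* $c_{\mathbf k}=0$ unless $\mathbf k\in R(n,p)$ for some $p\le n$;
* each $c_{\mathbf k}$ is supported over a compact subset of $V^{q+1}$, which may depend on $\mathbf k$.

Every such series is a chain, because all $k_i\le n$ and $\overline V$ is compact. The product $\#$ only adds weights and lowers them, so $Q(n,V)$ is a subcomplex. In each degree it is the full product of its components of total weight $p\le n$.

To control poles we use a subcomplex $Q'(n,V)\subset Q(n,V)$. Using a fibre norm $r$, regard each $c_{\mathbf k}$ as a function on $Y^{q+1}$. For every $z\in Y$ and every local hyperface $H$ at $z$, we require that $c_{\mathbf k}$ vanish on $H^{q+1}$ near $(z,\dots,z)$. This condition is preserved by $b$-differential operators and by restriction to partial diagonals. Hence $\rho_0^{-l}Q'(n,V)$ is a complex for every $l$. Also
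$$\rho_0\,Q(n,V)\subset Q'(n,V)\subset Q(n,V). \tag{4}$$

Let $\Omega(n,V)$ be the product, over $p\le n$, of the spaces of weight-$p$ forms that are flat over $Z$ and compactly supported over $V$. When $n=0$, require that the weight-zero component be pulled back from $Y$. Let $\Omega'(n,V)$ be the subspace of series whose components lie in $\rho\,\Omega_b$. Both $d$ and $\iota_\pi$ preserve $\rho^{-l}\Omega'(n,V)$.

The map $J_0$ restricts to chain maps
$$Q(n,V)\to\Omega(n,V),\qquad\rho_0^{-l}Q'(n,V)\to\rho^{-l}\Omega'(n,V). \tag{5}$$
For the second map, tangency shows that $\rho^lJ_0(\rho_0^{-l}c)$ is locally a sum of terms
$$\big((P_0\otimes\dots\otimes P_q)c_{\mathbf k}\big)\big|_{\rm diagonal}\;\beta,$$
with the $P_i$ $b$-differential and $\beta\in\Omega_b$. The scalar factor vanishes on every local hyperface, so it is divisible by $\rho$.

**Lemma 8.** *The maps (5) are quasi-isomorphisms on each graded piece.*

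*Proof.* On graded pieces the product is commutative and $J_0$ becomes $\chi$. So we may remove the factors $\rho^{-l}$. Fix the total weight $p$.

The graded complexes and the map $\chi$ are linear over $C^\infty(Y|_V)$, acting in the variable $z_0$. All elements have compact support. By a partition of unity, it suffices to work with germs in $z_0$ at a fixed point $z$.

*Localization to the diagonal* (compare [Te]). Let $K_j$ be the subcomplex of chains that vanish when $z_0,\dots,z_{\min(j,q)}$ are all sufficiently near $z$. Then $K_0=0$, and $\bigcup K_j$ is the kernel of the map to germs at $(z,\dots,z)$. This kernel is the same for $Q$ and $Q'$.

For $j\geq 1$, the quotient $K_j/K_{j-1}$ vanishes in degrees below $j$, and the faces $d_0,\dots,d_{j-1}$ vanish on it. Let $c$ represent a cycle in this quotient. Choose $\varphi\in C_c^\infty(Y|_V\setminus\{z\})$ with $\varphi(z_j)c\equiv c$ modulo $K_{j-1}$. This is possible because $c$ has compact support and lies in $K_j$.

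Let $s$ insert $\varphi$, with weight zero, in position $j$. It preserves $K_j$, $K_{j-1}$ and the bound defining $R(n,p)$. Modulo $K_{j-1}$ we have
$$bsc\equiv(-1)^jc-sbc\equiv(-1)^jc .$$
So the kernel is acyclic, and we may pass to germs at $(z,\dots,z)$.

*The first map.* The complex of germs is the direct limit, over coordinate boxes $O\ni z$, of the complexes
$$C_q(C^\infty(O),N_O)\otimes\mathbb C[R(n,p)_q].$$
Here $N_O$ is the module of functions flat over $Z$. Both factors are simplicial vector spaces.

On the first factor, $\chi$ is a quasi-isomorphism onto the forms with coefficients in $N_O$. This is Connes' Koszul computation [Co]. It applies to a box with corners, since Hadamard's formula gives a continuous contraction of the Koszul resolution of $C^\infty(O)$ over $C^\infty(O\times O)$.

By Lemma 7, $\chi$ identifies the homology of the second factor with the span of $r^p$ and $r^{p-1}dr$. The exception is $(n,p)=(0,0)$, where it is the span of $1$, in agreement with the definition of $\Omega(0,V)$. The map $\chi$ takes shuffle products to wedge products. The Eilenberg–Zilber theorem now proves the assertion for the first map.

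*The second map.* For each boundary coordinate $x_i$ at $z$, let $e_i$ be pullback by the retraction $x_i\mapsto0$, applied in all variables. These retractions map closed faces into themselves, so they preserve flatness.

The $e_i$ are commuting idempotent chain maps, both on germs of chains and on germs of forms, and they commute with $\chi$. The primed complexes are the images of $\prod(1-e_i)$. So the second map is a direct summand of the first, and is also a quasi-isomorphism. ∎

### 4.4. Proof of Theorem 1

In each degree, the cone of either map (5) is the full product of its weight components. Its graded pieces are acyclic by Lemma 8. A cycle can therefore be killed one weight at a time, and the sum of the successive primitives belongs to the same product. Hence both maps (5) are quasi-isomorphisms.

Now take directed unions:

* for $\mathcal A(M,Z)$, use the first map with all $n\ge1$ and all $V$;
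* for $\mathcal A_0(M,Z)$, use the first map with $n=0$ and all $V$;
* for $\mathcal A_{\mathcal L}(M,Z)$, use the second map with all $n\ge1$, $V$ and $l$.

A $q$-chain with all $k_i\le m$, where $m\ge0$, satisfies the cyclic bound with $n=(q+1)m$. Together with (4), this shows that the sources exhaust the complexes obtained at the end of §4.1. The targets exhaust $\Omega(\mathcal B)$. The same is true for the graded complexes. By Lemma 6, $J_0$ is a quasi-isomorphism on $C_*(\mathcal B)$ and on its associated graded complex. This proves (a).

It follows that $J_0$ identifies the two spectral sequences from $E^1$ onwards. It is a quasi-isomorphism on each quotient by $F_k$, since the filtration there is exhaustive and bounded below. Hence it is a quasi-isomorphism on each $F_k$, and it identifies the filtrations on homology.

On $\Omega(\mathcal B)$ the differential is homogeneous of weight $-1$. A series is therefore a cycle exactly when each of its components is a cycle. So $d^r=0$ for $r\ge2$. Taking the weight-$k$ component maps $F_kH_q$ onto $H_q^\delta(\mathcal B)_k$, with kernel $F_{k-1}H_q$. This proves (b).

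Under the hypotheses of (c), the only condition linking different weights in $\Omega(\mathcal B)$ is that they be bounded above. Homology can then be computed weight by weight, which proves (c).

Finally, $J_0$ is a quasi-isomorphism on $C_*^+(\mathcal B)$ by Lemma 5. Filter the cone of $J$ by powers of $u$. Its graded pieces are acyclic. For cyclic homology this filtration is finite in each degree. For negative and periodic cyclic homology it is complete and exhaustive. In each case the cone is acyclic, which proves (d). ∎

## 5. Consequences

### 5.1. All foliations

**Corollary 9.** *Let $F$ be any foliation of dimension $p\geq1$ and codimension $c$ on a closed manifold $M$. Let $\mathcal A(M,F)$ be its algebra of longitudinal complete symbols. Then*
$$HH_q(\mathcal A(M,F))\cong\bigoplus_{j=0}^{c}H^{2p+j-q,\,j}(S^*F\times S^1,F_1).$$
*Here $F_1$ is the pulled-back foliation of codimension $c$. The group $H^{i,j}$ is leafwise cohomology in degree $i$, with coefficients in the $j$-th exterior power of the conormal bundle.*

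*Proof.* In [BN3], the right-hand side is identified with the $E^2$-term in total degree $q$, and the formula is deduced under the hypothesis of degeneration at $E^2$. Theorem 1, applied with $A=F$, removes that hypothesis. Our proof uses only a neighbourhood of the units, so the holonomy groupoid need not be Hausdorff. ∎

### 5.2. All residue traces

Let $M$ be compact. A continuous functional on $\mathcal A(M)$ has the form $\lambda(a)=\sum_k\lambda_k(a_k)$, where the $\lambda_k$ are distributions on $Y$ that vanish for $k\ll0$. Call $\lambda$ a *Poisson trace* if each $\lambda_k$ annihilates all weight-$k$ brackets of homogeneous functions.

**Corollary 10.** *For every groupoid with compact base, $\lambda\mapsto\lambda\circ J_0$ is a bijection from Poisson traces to continuous traces on $\mathcal A(M)$. In particular, a Poisson trace concentrated in weight $k$, applied to principal symbols of order $k$, extends to a trace on the whole algebra.*

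*Proof.* In degree zero, $J_0$ is the identity plus a series of differential operators that lower weight. It is therefore a topological linear automorphism of $\mathcal A(M)$. By Theorem 1(a), it maps $bC_1$ onto $\delta\Omega^1$.

Continuous traces are the continuous functionals that annihilate $bC_1$, because elementary tensors span a dense subspace of each completed tensor product. Poisson traces are those that annihilate $\delta\Omega^1$, because every homogeneous one-form is a finite sum of forms $f\,dg$ with $f$ and $g$ homogeneous. ∎

### 5.3. The two main theorems of [BN1]

In weight $k\ne0$, the operator $k^{-1}\iota_{r\partial_r}$ contracts the de Rham complex. It does not change supports or pole orders. So $(\Omega(\mathcal B),d)$ has the cohomology of its weight-zero part. This cohomology is:

* $H_c^*(Y\times S^1)$ for $\mathcal A(M)$;
* $H_c^*(Y)$ for $\mathcal A_0(M)$;
* the Laurent–de Rham cohomology of $Y\times S^1$ for $\mathcal A_{\mathcal L}(M)$, identified in [BN1, §2] with $H_c^*(\mathcal L(Y)\times S^1)$.

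Since $[\iota_\pi,\delta]=0$, we have
$$e^{\hbar\iota_\pi/u}\,(ud)\,e^{-\hbar\iota_\pi/u}=ud+\hbar\delta .$$
By Theorem 1(d), $HP_*(\mathcal B)$ is therefore the periodization of this cohomology. This recovers Theorem 1 of [BN1].

Now suppose that $A$ is rationally isomorphic to $TM$, and let $n=\dim M$. Then $\pi$ has an inverse with Laurent coefficients. Brylinski's symplectic star operator [Br] changes weights and pole orders by bounded amounts. It therefore identifies $(\Omega^q(\mathcal A_{\mathcal L}(M)),\delta)$ with $(\Omega^{2n-q}(\mathcal A_{\mathcal L}(M)),\pm d)$. Theorem 1(a) gives
$$HH_q(\mathcal A_{\mathcal L}(M))\cong H_c^{2n-q}(\mathcal L(Y)\times S^1),$$
which is Theorem 2 of [BN1].
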